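# Closures of G-stable pieces by torus contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of He's theorem on the closures of Lusztig's $G$-stable pieces in the wonderful compactification, in any characteristic and with any twist. The main step is to contract a $B\times B$-orbit to its base point. The same step gives He's cellular decomposition.

## 1. Introduction

Let $G$ be a connected semisimple adjoint group over an algebraically closed field. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, with roots $\Phi$, simple roots $I$, Weyl group $W$, length function $\ell$ and Bruhat order $\le$. For $J\subset I$ we use the usual notation $P_J,P_J^-,L_J,\Phi_J,W_J$. Let $w_J$ be the longest element of $W_J$, and $W^J$ the set of shortest representatives of $W/W_J$. Elements of $W$ also denote representatives in $N(T)$.

Let $\delta$ be an automorphism of $G$ preserving $B$ and $T$. Let $X$ be the wonderful compactification of $G$, with its two-sided action $(a,z,b)\mapsto azb$, where **the right action is twisted by $\delta$**. If $Gg_0$ is a component of a disconnected group and $\delta$ is conjugation by $g_0$, then $X$ is the compactification of $Gg_0$. Write $g\cdot z=gzg^{-1}$.

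The $G\times G$-orbits in $X$ have base points $h_J$, recalled in §2. The *$G$-stable pieces* are
$$Z_J^w=G\cdot(Bwh_JB),\qquad J\subset I,\quad w\in W^{\delta J}.$$
This description is due to He [H1, H2]. In §4 we prove that it agrees with Lusztig's recursive definition [L].

**Theorem A** (He [H2, Theorem 4.5]). *The closure of $Z_J^w$ is the disjoint union of the pieces $Z_K^v$ such that $K\subset J$ and $u^{-1}w\delta(u)\le v$ for some $u\in W_J$.*

**Theorem B** (He [H2, Theorem 5.10]). *If $\overline{Z_J^w}$ contains finitely many $G$-orbits, it has a cellular decomposition. That is, it has a finite partition into affine spaces, ordered so that initial unions are closed.*

### Previous proofs

He's proof of Theorem A starts from Springer's description of $B\times B$-orbit closures [Sp]. It follows each boundary point through an iterated conjugation algorithm [H2, 4.2–4.4], and controls the result by a double induction on cyclic shifts [H2, 3.8].

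Lu and Yakimov [LY] prove a generalization, building on their classification of double cosets in $G\times G$. For closures inside one $G\times G$-orbit there are further proofs. He [H3] uses the theory of minimal length elements under partial conjugation; see also the exposition [FH]. Pink, Wedhorn and Ziegler [PWZ] use their inductive theory of zip data.

### What is new

The theorems are He's, and the contribution here is the proof. Lemma 1 shows that if a closure meets a piece, then a $W$-conjugate of the base point of that piece lies in the corresponding $B\times B$-orbit closure. We therefore never have to determine which piece contains a given boundary point. I have not found this contraction argument in the literature.

The proof needs no conjugation algorithm, cyclic shifts, minimal length theory or classification of $G$-orbits. It quotes neither Springer's closure theorem nor any lemma of [H2]. Its inputs are the textbook facts of §2 and, for the comparison in §4, Lusztig's definition. Ideas borrowed in the other steps are credited where they occur.

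## 2. Standard facts

**The compactification** (see [BK, §6.1], with $B$ and $B^-$ interchanged). The variety $X$ is the closure of $G$ in $\mathbb P(\operatorname{End}V)$, for a suitable module $V$ over the simply connected cover of $G$. This module has a regular lowest weight $\mu$ of multiplicity one, with weight vector $\epsilon$, and $gB^-\mapsto g[\epsilon]$ embeds $G/B^-$ in $\mathbb P(V)$. In our convention, $azb$ is the operator $a\circ z\circ\delta(b)$. The point $h_J$ is the projection onto the weight spaces with weights in $\mu+\mathbb Z\,\delta J$.

* **(X1)** $X=\bigsqcup_J Gh_JG$ and $\overline{Gh_JG}=\bigsqcup_{K\subset J}Gh_KG$. If $K\subset J$, then $h_K\in\overline{Th_J}$.
* **(X2)** $ah_J=h_Jb$ if and only if $a\in P^-_{\delta J}$, $b\in P_J$, and $a$ and $\delta(b)$ have the same image in $L_{\delta J}/Z(L_{\delta J})$.

Let $\pi_J:P_J\to L_J$ be the projection. By (X2), for $g\in G$ and $p\in P_J$,
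$$gh_Jp=\varphi_g(p)\,gh_J,\qquad\text{where }\varphi_g(p)=g\,\delta(\pi_Jp)\,g^{-1}.\tag{1}$$
For $w\in W$, we have $\varphi_w(B)\subset B$ exactly when $w\in W^{\delta J}$. In that case $n=wh_J$ satisfies
$$BnB=Bn,\qquad nT=Tn.\tag{2}$$
Also by (X2),
$$h_JB=B_Jh_J,\qquad\text{where }B_J=\delta(w_J)B^-\delta(w_J)^{-1}.\tag{3}$$

**Algebraic groups.** Write $U_P$ for the unipotent radical of $P$.

* **(G1)** Two parabolic subgroups $P,Q$ contain a common maximal torus. Let $L,M$ be their Levi subgroups containing it. Then $Q\cap L$ is parabolic in $L$, $Q\cap P=(Q\cap L)(Q\cap U_P)$, and $L\cap M$ is a Levi subgroup of $P\cap Q$ [C, §2.8].
* **(G2)** A surjective endomorphism of a linear algebraic group stabilizes a Borel subgroup [St, 7.2].

**Bruhat order** (see [BB, Chapter 2] for the combinatorics).

* **(B1)** $y\in\overline{BxB^-}$ if and only if $x\le y$.
* **(B2)** Every element $\le xy$ has the form $x'y'$ with $x'\le x$ and $y'\le y$. If $\ell(xy)=\ell(x)+\ell(y)$, every such product is $\le xy$.
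* **(B3)** If $y'\le y$, then $xy'\le x'y$ for some $x'\le x$.

Here (B2) is the subword property. For (B3), apply the inequality $sy'\le\max(y,sy)$, valid for simple $s$, one letter of $x$ at a time.

## 3. Proof of Theorem A

Fix a regular dominant cocharacter $\lambda$ of $T$. Then $\lambda(s)y\lambda(s)^{-1}\to1$ as $s\to0$, for every $y\in U$.

### 3.1. Reduction to base points

In the next two lemmas, $n=vh_K$ with $v\in W^{\delta K}$.

**Lemma 1 (contraction).** *Let $Y\subset X$ be closed and $B\times B$-stable. If $g\cdot z\in Y$ for some $z\in BnB$ and $g\in BuB$, where $u\in W$, then $u\cdot n\in Y$.*

*Proof.* The set $Y'=u^{-1}Yu$ is closed and $T\times T$-stable. By hypothesis it meets $BnB=TUn$, so it contains $yn$ for some $y\in U$. Since $Tn=nT$, it contains $\lambda(s)y\lambda(s)^{-1}n$ for all $s\neq0$. Let $s\to0$. ∎

**Lemma 2.** *$G\cdot(Tn)$ is dense in $Z_K^v$.*

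*Proof.* We use the usual differential argument for twisted conjugation (compare [PWZ, §2]). By (1), $y\cdot(tn)=yt\varphi_v(y)^{-1}n$ for $y\in U$ and $t\in T$. So it suffices to show that
$$U\times T\to B,\qquad (y,t)\mapsto yt\varphi_v(y)^{-1}$$
is dominant. After right translation, its differential at $(1,\lambda(s))$ is the identity on $\operatorname{Lie}T$ and is $1-\operatorname{Ad}\lambda(s)\circ d\varphi_v$ on $\operatorname{Lie}U$. The determinant is a polynomial in $s$ with constant term $1$. It is therefore nonzero for some $s\ne0$. ∎

### 3.2. The pieces cover $X$

The descending chain of parabolic subgroups in the next proof is an idea of Bédard and Lusztig; see [L].

**Lemma 3.** *Every point of $X$ lies in a piece.*

*Proof.* After conjugation the point is $z=gh_J$. We first find a Borel subgroup $B'\subset P_J$ with $zB'\subset B'z$.

For a parabolic subgroup $Q$, put
$$Q^*=\{p\in P_J: zp\in Qz\}.$$
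Multiplying $g$ on the right by an element of the unipotent radical of $P^-_{\delta J}$ does not change $z$. By (G1) we can thus arrange that $g^{-1}Qg$ contains a maximal torus of $L_{\delta J}$. For such $g$, (X2) and (G1) give
$$Q^*=\varphi_g^{-1}(Q),\tag{4}$$
and show that this subgroup is parabolic.

The operation $*$ preserves inclusions. So the chain $G\supset G^*\supset G^{**}\supset\cdots$ stops at a parabolic subgroup $Q=Q^*$. Choose $g$ as in (4) for this $Q$. Then $\varphi_g$ is an endomorphism of $Q$ with unipotent kernel.

Its composite with $Q\to Q/U_Q$ has a normal unipotent kernel of dimension at least $\dim U_Q$. The identity component of that kernel must be $U_Q$. Hence $\varphi_g$ induces a surjective endomorphism of $Q/U_Q$. By (G2), $\varphi_g(B')\subset B'$ for some Borel subgroup $B'\subset Q$, and so $zB'\subset B'z$.

Conjugation by $P_J$ preserves $Gh_J$, so we may assume $B'=B$. Then $BzB=Bz$. By (3) and the Bruhat decomposition $G=\bigcup_w BwB_J$, this orbit contains $n=wh_J$ for some $w\in W$. Hence $nB\subset Bn$. Formula (4), applied to $n$ and $B$, gives $\varphi_w(B)\subset B$. Thus $w\in W^{\delta J}$ and $z\in Z_J^w$. ∎

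### 3.3. Testing base points

The next lemma is a special case of Springer's closure relations [Sp]. We prove it directly.

**Lemma 4.** *Let $w\in W^{\delta J}$, $Y=\overline{Bwh_J}$ and $x,u\in W$. Then $xh_K\in Yu$ if and only if*
$$K\subset J,\qquad u\in W_J,\qquad w\delta(ue)\le x\delta(e)\ \text{ for all }e\in W_K.$$

*Proof.* By (X1) we may assume $K\subset J$. By (1), neither side changes if $(x,u)$ is replaced by $(x\delta(e),ue)$ with $e\in W_K$.

Suppose $xh_K\in Yu=\overline{Bwh_Ju}$. The operator $xh_K$ does not kill $\epsilon$, so neither does $h_Ju$. Thus $\delta(u)\mu\in\mu+\mathbb Z\,\delta J$. Since $\mu$ is regular, $u\in W_J$. Evaluating at $\epsilon$ now gives
$$x[\epsilon]\in\overline{Bw\delta(u)[\epsilon]},$$
so $w\delta(u)\le x$ by (B1). The replacement above gives the inequality for every $e$.

For the converse we may assume $u\in W_J\cap W^K$, so that $w\delta(u)\in W^{\delta K}$. The closed set $Yu$ contains $Bw\delta(u)Th_J$. By (X1), (2) and (3), it contains
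$$Bw\delta(u)h_K=Bw\delta(u)h_KB=Bw\delta(u)B_Kh_K.$$
By (B1), the inequality for $e=w_K$ says that $x\in\overline{Bw\delta(u)B_K}$. Hence $xh_K\in Yu$. ∎

**Lemma 5.** *Let $K\subset J$, $w\in W^{\delta J}$ and $v\in W^{\delta K}$. The following are equivalent:*

* (a) *$u^{-1}w\delta(u)\le v$ for some $u\in W_J$;*
* (b) *$w\delta(u)\le uv$ for some $u\in W_J$;*
* (c) *for some $u\in W_J$, we have $w\delta(ue)\le uv\delta(e)$ for all $e\in W_K$.*

*Proof.* Clearly (c) implies (b). If (a) holds, (B3) gives $w\delta(u)\le u'v$ for some $u'\le u$. Since $w\delta(u')\le w\delta(u)$, we get (b).

Now let $u$ be minimal satisfying (b), a choice borrowed from [H2, 3.11]. By the inequality just used,
$$u'\le u\ \text{ and }\ w\delta(u)\le u'v\quad\Longrightarrow\quad u'=u.\tag{5}$$

By (B2), $w\delta(u)=u'v'$ with $u'\le u$ and $v'\le v$. By (B3), $u'v'\le u''v$ for some $u''\le u'$. Then (5) forces $u''=u'=u$, which gives (a).

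For (c), write $uv=xc$ with $x\in W^{\delta K}$ and $c\in W_{\delta K}$. By (B2), $w\delta(u)=x'c'$ with $x'\le x$ and $c'\le c$.

Suppose $c'<c$. By the definition of the Bruhat order, $c'\le cs_\alpha$ for some positive root $\alpha\in\Phi_{\delta K}$ with $c\alpha<0$. The root $\beta=v\alpha$ is positive and $u\beta=xc\alpha$ is negative, so $us_\beta<u$. But
$$w\delta(u)=x'c'\le xcs_\alpha=us_\beta v,$$
contradicting (5). Hence $c'=c$, and (B2) gives
$$w\delta(ue)=x'c\delta(e)\le xc\delta(e)=uv\delta(e)\qquad(e\in W_K).\qquad∎$$

### 3.4. Conclusion

Let $Y=\overline{Bwh_J}$, which is $B\times B$-stable by (2). Since $G/B$ is complete, $G\cdot Y$ is closed. It therefore equals $\overline{Z_J^w}$.

Consider a piece $Z_K^v$ and put $n=vh_K$. If $G\cdot Y$ meets $Z_K^v$, then $u\cdot n\in Y$ for some $u\in W$, by Lemma 1. Conversely, if $u\cdot n\in Y$, then $u\cdot(Tn)\subset Y$, so $Z_K^v\subset G\cdot Y$ by Lemma 2.

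By Lemma 3, $\overline{Z_J^w}$ is thus the union of those $Z_K^v$ for which $uvh_K\in Yu$ for some $u\in W$. By Lemmas 4 and 5, this is the condition in Theorem A. Disjointness follows from Proposition 6 below. ∎

## 4. Agreement with Lusztig's definition

We recall the definition in [L], following the summary in [H2, 1.3 and 1.11]. Let $g_0$ act on $G$ by $\delta$. The point $ah_Jb$ is represented by the triple
$$(P,P',\gamma)=\bigl(b^{-1}P_Jb,\ aP^-_{\delta J}a^{-1},\ U_{P'}\,ag_0b\,U_P\bigr).$$
Put $P^Q=(P\cap Q)U_P$. Choose $g\in\gamma$ such that ${}^gP$ contains a Levi subgroup of $P\cap P'$, and replace the triple by
$$P_1=g^{-1}\,({}^gP)^{((P')^P)}\,g,\qquad P_1'=P^{P'},\qquad\gamma_1=U_{P_1'}\,g\,U_{P_1}.$$
On iteration the triple becomes stationary, with $P=P'$. The *label* of the point is then the relative position of $P'$ and ${}^gP$, written as a shortest double coset representative. It is independent of choices and invariant under conjugation. Lusztig's pieces in $Gh_JG$ are the fibres of the label.

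**Proposition 6.** *$Z_J^w$ is the set of points of $Gh_JG$ with label $w$.*

*Proof* (compare [H2, 1.6]). By Lemma 3 it suffices to show that each point $wh_Jb$, with $b\in B$, has label $w$. Put $g=wg_0b$ and $\sigma=\operatorname{Int}(w)\circ\delta$. We claim that at every stage:

> $P=P_K$ for some $K\subset J$, the group $\sigma(L_K)$ is a Levi subgroup of $P'$, and $g\in\gamma$.

This holds initially. Suppose it holds at some stage. Then ${}^gP=\sigma(P)$ contains the Levi subgroup $M=L_K\cap\sigma(L_K)$ of $P\cap P'$, so we may use $g$ for the next step. By (G1), $P'_1$ has Levi subgroup $M$, and
$$bP_1b^{-1}=\bigl(L_K\cap\sigma^{-1}(P)\bigr)U_P.$$
The right side contains $B$, because $\sigma(B\cap L_K)\subset B$. So it equals $P_1$, which is standard and has Levi subgroup $\sigma^{-1}(M)$. This proves the claim.

At the stationary stage $P'=P_K$, so $\sigma(L_K)=L_K$. Then $W_KwW_{\delta K}=wW_{\delta K}$, whose shortest element is $w$. Hence the relative position of $P_K$ and ${}^gP_K={}^wP_{\delta K}$ is $w$. ∎

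This completes the proof of Theorem A for Lusztig's pieces.

## 5. Proof of Theorem B

We use one more standard fact, the big cell [BK, §6.1].

* **(X3)** The set $A=\bigsqcup_K Th_K$ is an affine space with coordinates indexed by $I$. Left multiplication by $t\in T$ scales coordinate $\alpha$ by $\alpha(t)$. The point $h_K$ has coordinates $1$ on $\delta K$ and $0$ elsewhere. Multiplication $U\times A\times U^-\to X$ is an open immersion, with image denoted $X_0$.

Suppose $F=\overline{Z_J^w}$ has finitely many $G$-orbits. Let $S$ be the set of $v\in W$ satisfying condition (b) of Lemma 5. We group the pieces as He does. For $v\in S$, put
$$J_v=\{\alpha\in J:v\delta\alpha>0\},\qquad C_v=\bigcup_{K\subset J_v}Bvh_K,\qquad Y_v=\overline{C_v}=\overline{Bvh_{J_v}}.$$
By Theorem A, $F=\bigsqcup_{v\in S}G\cdot C_v$.

Let $A_v=\bigcup_{K\subset J_v}Th_K$, a coordinate subspace of $A$. By (X2), the group $U^-\cap v^{-1}Uv$ fixes $A_v$ pointwise on the left. Hence
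$$C_v=v\,(U\cap v^{-1}Uv)\,A_v.\tag{6}$$
So $C_v$ is an affine space, closed in $vX_0$.

**Step 1. If $v\in S$, $K\subset J$ and $v\Phi_{\delta K}=\Phi_K$, then $K=\varnothing$.**

Take $u$ as in (b). Let $d$ and $v'$ be the shortest elements of $uW_K$ and of $vW_{\delta K}=W_Kv$. Then $w\delta(d)$ is shortest in $w\delta(u)W_{\delta K}$, and $dv'\in uvW_{\delta K}$. Passing to shortest representatives preserves the Bruhat order, so $w\delta(d)\le dv'$. Thus $Z_K^{v'}\subset F$. Moreover, $\sigma=\operatorname{Int}(v')\circ\delta$ preserves $L_K$ and permutes $K$.

Suppose $g\cdot(tv'h_K)=t'v'h_K$ with $t,t'\in T$. By (X2), $g\in P_K\cap{}^{v'}P^-_{\delta K}$, and its Levi component $l\in L_K$ satisfies $t'\equiv lt\sigma(l)^{-1}$ modulo $Z(L_K)$. So the eigenvalues of $\operatorname{Ad}(t)\circ d\sigma$ on $\operatorname{Lie}L_K$ depend only on the orbit of $tv'h_K$.

Suppose $\alpha\in K$, and choose $m\ge1$ with $\sigma^m\alpha=\alpha$. The $m$-th power of this operator acts on the root space of $\alpha$ by a nonzero constant times $\prod_{i=1}^m(\sigma^i\alpha)(t)$. This takes infinitely many values, contradicting the finiteness of the number of orbits.

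**Step 2. The sets $G\cdot C_v$ can be ordered so that initial unions are closed.**

Write $v\to_u v'$ if $u\in W_{J_v}$ and $v\delta(u)\le uv'$. Lemmas 1 and 4 give
$$z\in C_{v'},\quad g\in BuB,\quad g\cdot z\in Y_v\quad\Longrightarrow\quad v\to_u v'.\tag{7}$$
Since $\overline{G\cdot C_v}=G\cdot Y_v$, it suffices to show that in any cycle
$$v_0\to_{u_1}v_1\to_{u_2}\cdots\to_{u_m}v_m=v_0$$
in $S$, all $u_i$ equal $1$. All $v_i$ are then equal.

We have
$$\ell(v_{i-1})+\ell(u_i)\le\ell(u_iv_i)\le\ell(u_i)+\ell(v_i).$$
Around a cycle these must be equalities. So $v_{i-1}\delta(u_i)=u_iv_i$, with lengths adding on both sides.

Let $K\subset J$ consist of the simple roots whose reflections occur in reduced words for the $u_i$. Let $\omega$ be a dominant weight with stabilizer $W_{\delta K}$. Then $v_{i-1}\omega=u_iv_i\omega$. Because lengths add, each successive letter of $u_i$, applied to $v_i\omega$, subtracts a nonnegative multiple of a simple root.

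Around the cycle the total is zero. Hence every $s_\alpha$ with $\alpha\in K$ fixes $v_0\omega$, so $v_0^{-1}\Phi_K=\Phi_{\delta K}$. By Step 1, $K=\varnothing$, as required.

**Step 3. The map $\rho:G\times^BC_v\to G\cdot C_v$ is an isomorphism.**

The map $G\times^BY_v\to X$ is proper. By (7) and the case $m=1$ of Step 2, its fibre over $z\in C_v$ is the single point $[1,z]$. So $\rho$ is proper and bijective. It remains to show that its differential is everywhere injective.

By Step 1, the partial map $\alpha\mapsto v\delta\alpha$ has no cycle in $J_v$. Hence there is a regular dominant cocharacter $\nu$ with
$$\langle v\delta\alpha,\nu\rangle>\langle\alpha,\nu\rangle\qquad(\alpha\in J_v).$$
Indeed, give the simple roots integer values in $[N,2N)$, with $N$ large, increasing along each chain of this map. The inequality is automatic when $v\delta\alpha$ is not simple.

In (6), conjugation by $\nu(s)$ contracts the unipotent factor and scales coordinate $\delta\alpha$ of $A_v$ by $s^{\langle v\delta\alpha-\alpha,\nu\rangle}$. So it contracts $C_v$ to $z_0=vh_\varnothing$. The locus where $d\rho$ is not injective is closed and $G$-stable. It is therefore enough to check the point $[1,z_0]$.

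There the differential is
$$(\xi,\eta)\mapsto \xi z_0-z_0\xi+\eta,\qquad \xi\in\operatorname{Lie}U^-,\quad\eta\in T_{z_0}C_v.$$
Let $q:vX_0\to U^-$ be the last coordinate in (X3). It is constant on $C_v$ by (6), and on $Gz_0\cap vX_0$ by (X2). Also $q(z_0y)=y$ for $y\in U^-$. So $dq$ sends the displayed vector to $-\xi$. If that vector vanishes, then $\xi=0$ and hence $\eta=0$.

Finally, $G\to G/B$ has a section over each Schubert cell. Over that cell, $G\times^BC_v$ is the product of the cell with the affine space $C_v$. Thus each $G\cdot C_v$ has a cellular decomposition, and by Step 2 so does $F$. ∎
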